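\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\bar x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\sgn}{sgn}

\title{How Many Heavy-Tailed Means Can Be Tested at Once?\\ Sharp Moderate Deviations for Empirical Likelihood and Applications to Dependence-Adjusted Multiple Testing}
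\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Testing $p$ hypotheses from $n$ observations calls for $P$-values that are accurate, in relative terms, down to level $1/p$. For heavy-tailed data this is known to be possible when $\log p=o(n^{1/3})$ by normal calibration, and when $\log p=o(n^{1/2})$ by the bootstrap under six moments. We find the exact limit. With $\kappa>2$ moments, a test can reproduce the size and the local rejection probabilities of the Gaussian $z$-test at level $1/p$ if and only if $\log p=o(n^{1-2/\kappa})$. The limit is attained for every $\kappa$ by one tuning-free statistic, the signed root of an empirical likelihood ratio. This follows from a nonasymptotic Cram\'er-type theorem for heteroscedastic regression, in which the usual error term $x^3/\sqrt n$ is replaced by $x/\sqrt n$. The same statistic is asymptotically uniformly most powerful for a mean at such levels. For factor models with $\kappa\geq4$, we prove that the false discovery proportion of the Benjamini--Hochberg procedure converges to its nominal value throughout the optimal range, under conditions that restrict the dependence only through correlations. With four moments, this extends the range $\log p=o(n^{1/5})$ of Zhou, Bose, Fan and Liu to $\log p=o(n^{1/2})$.
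\end{abstract}

\section{Introduction}

A multiple testing procedure compares its smallest $P$-values with numbers of order $1/p$. When these $P$-values come from a normal approximation, the approximation must have small relative error at $x\approx\sqrt{2\log p}$, where skewness and heavy tails matter far more than they do at the centre. Fan, Hall and Yao (2007) therefore asked how many hypotheses can be tested with a sample of size $n$. The answers so far concern particular statistics and particular methods of calibration. In this paper we determine the limit that the moment assumption itself imposes, and we show that it can be reached.

The next two subsections describe the probabilistic results and their statistical consequences.

\subsection{Moderate deviations up to the information limit}

For a standardized sum of skewed variables, the normal approximation has vanishing relative error only for $x=o(n^{1/6})$. Student's statistic achieves this range under three moments [Jing, Shao and Wang (2003)], and so does the adaptive Huber estimator [Zhou, Bose, Fan and Liu (2018)]. The range corresponds to $\log p=o(n^{1/3})$, beyond which normal calibration of $t$-statistics can lose control of the false discovery rate (FDR) [Liu and Shao (2014)]. The bootstrap removes the leading effect of skewness and reaches $\log p=o(n^{1/2})$ [Fan, Hall and Yao (2007), Delaigle, Hall and Jin (2011)]. A regularized version does so under six moments [Liu and Shao (2014)]. Later work treats the multiplier bootstrap [Chen and Zhou (2020)], winsorized means [Gao, Shao and Shi (2022)] and Hotelling's statistic [Liu, Shao, Shi and Xu (2026)]. We know of no result that gives vanishing relative error beyond $\log p=o(n^{1/2})$ under moment conditions alone.

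Our starting point is the signed root of the empirical likelihood ratio [Owen (1988)],
\[
T=\sgn\Big(\sum_{i=1}^nY_i\Big)\Big\{2\sup_{\lambda}\sum_{i=1}^n\log(1+\lambda Y_i)\Big\}^{1/2}.
\]
For independent and identically distributed (i.i.d.) centred observations with $\kappa>2$ moments, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:intro}
\frac{\PP(T\geq x)}{1-\Phi(x)}=1+O\bigg\{\frac{1+x}{\sqrt n}+\frac{(1+x)^\kappa}{n^{\kappa/2-1}}\bigg\},\qquad 0<x\leq n^{1/2-1/\kappa}.
\end{equation}
No symmetry, density or exponential moment is assumed. The theorem also allows unequal distributions and a growing number of nuisance covariates.

The range $x=o(n^{1/2-1/\kappa})$ cannot be enlarged by any method. Theorem~\ref{thm:limit} shows that outside it no test has both the size and the local rejection probabilities of the $z$-test. Inside it, Theorem~\ref{thm:power} shows that no valid test has asymptotically greater power than the test based on $T$.

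The reason for \eqref{eq:intro} is the identity $\E\prod_i(1+\lambda Y_i)=1$. In the analysis of Student's statistic the same role is played by $\E\prod_i\exp(\lambda Y_i-\lambda^2Y_i^2/2)$, whose logarithm contains the skewness and all higher terms.

The identity itself is well known. It underlies the dual likelihood of Mykland (1995) and conservative bounds obtained by betting [Waudby-Smith and Ramdas (2024)]. Mykland (1999) connected the resulting Bartlett identities with the large deviation behaviour of signed roots through cumulant expansions, and his paper is the closest in spirit to \eqref{eq:intro}. Relative error approximations for likelihood-type statistics are also known under exponential moments and smoothness conditions [Woodroofe (1978), Robinson, Ronchetti and Young (2003)]. Our proof uses a change of measure in the manner of Jing, Shao and Wang (2003).

\subsection{FDP control throughout the optimal range}

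Zhou, Bose, Fan and Liu (2018) studied simultaneous tests for the intercepts in a model with observed factors and heavy-tailed errors. Under four moments, they proved that the false discovery proportion (FDP) of the Benjamini--Hochberg (B-H) procedure at level $\alpha$ satisfies
\begin{equation}\label{eq:fdp}
(p/p_0)\,\mathrm{FDP}\to\alpha\quad\text{in probability},
\end{equation}
where $p_0$ counts the true null hypotheses. They required $\log p=o(n^{1/3})$ for independent errors and $\log p=o(n^{1/5})$ for weakly correlated errors. Theorem~\ref{thm:fdp} proves \eqref{eq:fdp} for weakly correlated errors whenever $\kappa\geq4$ and $\log p=o(n^{1-2/\kappa})$.

It is not obvious that a condition on correlations can suffice here. So far into the tail, the joint law of two statistics depends on mixed moments of every order. Empirical likelihood helps a second time, because for centred and independent pairs $(Y_i,Y_i')$,
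\[
\E\prod_i(1+\lambda Y_i)(1+\lambda'Y_i')=\prod_i\{1+\lambda\lambda'\cov(Y_i,Y_i')\}.
\]
A further difficulty is that the threshold is chosen from the data. The usual union bound over thresholds [Liu and Shao (2014)] costs a factor $\log p$, which cannot be afforded near the limit. We avoid it by showing that the covariance of the smoothed exceedance counts varies slowly with the threshold.

\subsection{Organization of the paper}

Section~\ref{sec:2} contains the moderate deviation theorem and the two optimality results. Section~\ref{sec:3} treats multiple testing, and Section~\ref{sec:4} discusses what remains open. All proofs are in the appendices.

\medskip\noindent
{\sc Notation.} We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\Pb=1-\Phi$, and $\|\cdot\|$ for the Euclidean norm. The vector of ones is $\mathbf 1$, the imaginary unit is $\ii$, and $a\wedge b=\min(a,b)$. We set $\log u=-\infty$ for real $u\leq0$. The positive constants $c$ and $C$ may change from line to line.

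\section{Empirical likelihood: A finite sample tail theory}\label{sec:2}

Let $\cV$ be a fixed subspace of $\R^n$ orthogonal to $\mathbf 1$. Write $\Pi$ for the orthogonal projection onto $\cV$, and $\eta^2=\max_i\Pi_{ii}$ for its largest leverage. For $\xi\in\R^n$, define
\begin{equation}\label{eq:T}
\ell(\lambda,v)=\sum_{i=1}^n\log(1+\lambda\xi_i+v_i),\qquad
T=\sgn\Big(\sum_{i=1}^n\xi_i\Big)\Big\{2\sup_{\lambda\in\R,\,v\in\cV}\ell(\lambda,v)\Big\}^{1/2}.
\end{equation}
The maximization problem is concave, and the values $T=\pm\infty$ are allowed. The statistic is odd in $\xi$. It does not change when $\xi$ is multiplied by a positive number or translated by an element of $\cV$. Since $\ell(\lambda,v)\leq\lambda\sum_i\xi_i$, we have for $x>0$
\begin{equation}\label{eq:event}
T\geq x\quad\Longleftrightarrow\quad\sup_{\lambda\geq0,\,v\in\cV}\ell(\lambda,v)\geq x^2/2 .
\end{equation}

Now let $\xi_1,\dots,\xi_n$ be independent, with $B^2=\sum_i\E\xi_i^2\in(0,\infty)$. Put $\delta=\sum_i\E\xi_i/B$, $z_i=(1+x)\xi_i/B$ and $\tau=10^{-4}$. The error of the normal approximation is measured by $\Delta=L+\Lambda$, where
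\begin{equation}\label{eq:L}
\begin{split}
L&=\frac1{(1+x)^2}\sum_{i=1}^n\E\{z_i^2(|z_i|\wedge1)\}+(1+x)^2\eta^2+\sum_{i=1}^n(\E z_i)^2,\\
\Lambda&=\sum_{i=1}^n\E\{z_i^21(|z_i|>\tau)\}.
\end{split}
\end{equation}

\begin{theorem}\label{thm:main}
For every $A\geq1$ there are $c,C>0$, depending only on $A$, with the following property. If $x>0$, $\sum_i|\E z_i|\leq A$ and $L\leq c$, then
\begin{equation}\label{eq:main}
1-C\Delta\leq\frac{\PP(T\geq x)}{\Pb(x-\delta)}\leq e^{C\Delta}.
\end{equation}
\end{theorem}

For centred variables and $\cV=\{0\}$, the error term of Jing, Shao and Wang (2003) for the self-normalized sum is $\sum_i\E\{z_i^2(|z_i|\wedge1)\}$. In Theorem~\ref{thm:main} the contribution of the moderate observations to this sum is divided by $(1+x)^2$. Only observations of order $B/(1+x)$ or larger keep their full weight.

To apply the theorem to regression, consider
\begin{equation}\label{eq:reg}
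Y_i=\mu+b^\top f_i+\nu_i,\qquad i=1,\dots,n,
\end{equation}
with fixed covariates $f_i\in\R^K$. Let $a\in\R^n$ be the residual from projecting $\mathbf 1$ onto $\{(f_i^\top\theta)_{i\leq n}:\theta\in\R^K\}$. The least squares estimator of $\mu$ is then $\sum_ia_iY_i/\|a\|^2$. We use \eqref{eq:T} with
\begin{equation}\label{eq:regT}
\xi_i=a_iY_i,\qquad \cV=\{(a_if_i^\top\theta)_{i\leq n}:\theta\in\R^K\}.
\end{equation}
This space is orthogonal to $\mathbf 1$, and $\xi$ equals $(\mu a_i^2+a_i\nu_i)_{i\leq n}$ modulo $\cV$. Thus $T$ does not depend on $b$. Unlike the profile empirical likelihood of Owen (1991), it needs no outer minimization over $b$. Without covariates it is the statistic of Section~1.1.

\begin{condition}\label{cond}
There are constants $\kappa>2$ and $M\geq1$ such that the following hold. (i) The $\nu_i$ are independent and centred, and for some $\sigma>0$ they satisfy $\E\nu_i^2\geq\sigma^2$ and $\E|\nu_i|^\kappa\leq(M\sigma)^\kappa$. (ii) $0<\max_ia_i^2\leq M\|a\|^2/n$.
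\end{condition}

\begin{corollary}\label{cor}
Assume Condition~\ref{cond} and $\mu=0$. If $x>0$ and $1+x\leq c(\sqrt n\wedge\eta^{-1})$, then \eqref{eq:main} holds for $T$ and for $-T$, with $\delta=0$ and with $\Delta$ replaced by
\[
\Delta_n(x)=\frac{1+x}{\sqrt n}+(1+x)^2\eta^2+\frac{(1+x)^\kappa}{n^{\kappa/2-1}} .
\]
The constants $c$ and $C$ depend only on $\kappa$ and $M$.
\end{corollary}

\begin{remark}
Suppose that there are no covariates. The relative error vanishes for $x=o(n^{1/4})$ under four moments, and for $x=o(n^{1/3})$ under six. By \eqref{eq:L}, it vanishes for $x=o(\sqrt{n/\log n})$ with sub-Gaussian errors and for $x=o(\sqrt n)$ with bounded errors. For $\kappa\leq3$ the range agrees with that of Student's statistic. Covariates with $\eta^2=O(K/n)$ add only the requirement $K(1+x)^2=o(n)$.
\end{remark}

We turn to optimality, for i.i.d. observations without covariates. Let $\cP_\kappa(M)$ be the set of laws $P$ whose mean $\mu_P$ and standard deviation $\sigma_P\in(0,\infty)$ satisfy $\E_P|Y-\mu_P|^\kappa\leq(M\sigma_P)^\kappa$. We take $M^\kappa>\int|u|^\kappa\phi(u)\,du$, so that the class contains the normal laws.

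Call a sequence of tests $\psi_n:\R^n\to[0,1]$ \emph{normally calibrated at} $x_n$ if
\[
\sup\bigg\{\bigg|\frac{\E_P\psi_n}{\Pb(x_n-\sqrt n\mu_P/\sigma_P)}-1\bigg|:\ P\in\cP_\kappa(M),\ \frac{\sqrt n|\mu_P|}{\sigma_P}\leq\frac1{x_n}\bigg\}\to0 .
\]
The shifts in this definition are those that change the rejection probability of the $z$-test by a bounded factor. Some requirement away from the null is needed, because a test that ignores the data can have exactly the right size.

\begin{theorem}\label{thm:limit}
Let $\kappa>2$ and $x_n\to\infty$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $x_n=o(n^{1/2-1/\kappa})$.
\item[(b)] The tests $1(T\geq x_n)$ are normally calibrated at $x_n$.
\item[(c)] Some sequence of tests is normally calibrated at $x_n$.
\end{itemize}
\end{theorem}

When $\Pb(x_n)=\alpha/p$, statement (a) reads $\log p=o(n^{1-2/\kappa})$. The tests in (c) may use the values of $\kappa$ and $M$, whereas $T$ uses neither. The next result compares power against all alternatives.

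\begin{theorem}\label{thm:power}
Let $x_n\to\infty$ with $x_n=o(n^{1/2-1/\kappa})$, and fix $M'>M$. Suppose that $\E_P\psi_n=O\{\Pb(x_n)\}$ uniformly over $P\in\cP_\kappa(M')$ with $\mu_P=0$. Then
\[
\limsup_{n\to\infty}\ \sup_{G\in\cP_\kappa(M)}\{\E_G\psi_n-\PP_G(|T|\geq x_n)\}\leq0 .
\]
\end{theorem}

\begin{remark}
Hoeffding (1965) and Kitamura (2001) proved optimality of likelihood ratio tests in terms of error exponents. The comparison used for Theorem~\ref{thm:power} is of the same kind. Because Theorem~\ref{thm:main} identifies the size up to a factor $1+o(1)$, we can compare the powers themselves at asymptotically equal size.
\end{remark}

\section{Large-scale multiple testing up to the limit}\label{sec:3}

\subsection{Test statistics and procedure}

We observe
\[
X_{ij}=\mu_j+b_j^\top f_i+\nu_{ij},\qquad 1\leq i\leq n,\quad 1\leq j\leq p,
\]
and test $H_{0j}:\mu_j=0$ against $\mu_j\neq0$ for every $j$. The factors $f_i$ are observed, and we condition on them. Let $T_j$ be the statistic given by \eqref{eq:T} and \eqref{eq:regT} for the $j$th column, and set $P_j=2\Pb(|T_j|)$.

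Fix $\alpha\in(0,1)$, and let $R$ be the largest $k\in\{0,\dots,p\}$ for which at least $k$ of the $P_j$ are at most $\alpha k/p$. The procedure of Benjamini and Hochberg (1995) rejects the $R$ hypotheses with $P_j\leq\alpha R/p$. Let $\cH_0=\{j:\mu_j=0\}$, $p_0=|\cH_0|$ and
\[
V(t)=\sum_{j\in\cH_0}1(P_j\leq t).
\]
Then $\mathrm{FDP}=V(\alpha R/p)/\max(R,1)$ and $\mathrm{FDR}=\E(\mathrm{FDP})$.

\subsection{Theoretical properties}

Limits are taken as $n,p\to\infty$, with $\kappa$, $M$, $\rho$, $r$ and $\gamma$ fixed.

\begin{itemize}
\item[\textbf{(C1).}] The rows $(\nu_{i1},\dots,\nu_{ip})$ are independent. Every column satisfies Condition~\ref{cond}, with its own scale $\sigma_j$. Moreover, $\eta^2\leq Mn^{-1+1/\kappa}$ and $\log p=o(n^{1-2/\kappa})$.

\item[\textbf{(C2).}] We have $\kappa\geq4$, and there is a graph on $\{1,\dots,p\}$ of maximal degree at most $Mp^r$ such that, for all $i$ and all $j\neq k$,
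\[
|\corr(\nu_{ij},\nu_{ik})|\leq\begin{cases}\rho&\text{if $j$ and $k$ are adjacent},\\ \rho_0&\text{otherwise}.\end{cases}
\]
Here $0<\rho<1$ and $0\leq r<(1-\rho)/(1+\rho)$. If $\kappa=4$, then $\rho_0=o(1/\log p)$. If $\kappa>4$, then $\rho_0=O\{(\log p)^{-4}\}$.

\item[\textbf{(C3).}] The ratio $p_0/p$ is bounded away from zero. For some $\gamma>0$, the number of indices with $|\mu_j|\geq(1+\gamma)\,\mathrm{se}_j\sqrt{2\log p}$ tends to infinity. Here $\mathrm{se}_j$ is the standard deviation of the least squares estimator of $\mu_j$.
\end{itemize}

For a fixed number of i.i.d. centred sub-Gaussian factors with nonsingular covariance, $\max_i|a_i-1|=o_\PP(1)$ and $\eta^2=O_\PP(n^{-1}\log n)$. The design requirements in (C1) then hold with probability tending to one. Conditions (C2) and (C3) are modelled on those of Liu and Shao (2014) and Zhou, Bose, Fan and Liu (2018).

With independent columns, no assumption on the signals is needed.

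\begin{theorem}\label{thm:fdr}
Assume (C1), and suppose that the columns of $(\nu_{ij})$ are independent. Then
\[
\mathrm{FDR}=\frac{p_0}{p}\,\alpha\Big[1+O\big\{\Delta_n\big(\sqrt{2\log(p/\alpha)}\big)\big\}\Big]=\frac{p_0}p\,\alpha\{1+o(1)\}.
\]
\end{theorem}

Our main result on multiple testing concerns the realized proportion under dependence.

\begin{theorem}\label{thm:fdp}
Under (C1)--(C3), $(p/p_0)\,\mathrm{FDP}\to\alpha$ in probability.
\end{theorem}

\begin{remark}
Compare the case $\kappa=4$ with Theorem~3.3 of Zhou, Bose, Fan and Liu (2018). The range of $\log p$ grows from $o(n^{1/5})$ to $o(n^{1/2})$. The bound on the weak correlations is relaxed from $(\log p)^{-2-\eps}$ to $o(1/\log p)$, and the signal strength required in (C3) is halved.

On the other hand, our moment and correlation conditions are imposed given the factors. In their model this requires each variance function to stay between two fixed multiples of a constant.

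Some restriction on dependence is unavoidable. The B-H procedure can exceed its level even for exactly Gaussian statistics [Dobriban (2026), Lei (2026)].
\end{remark}

Finally, the limit of Theorem~\ref{thm:limit} is visible in the behaviour of the procedure. Suppose that there are no factors. Call a marginal $P$-value $\pi_n$, possibly randomized, \emph{valid} if $\PP_P(\pi_n\leq t)\leq\{1+o(1)\}t$ uniformly over $t\in[\alpha/p,\alpha]$ and centred $P\in\cP_\kappa(M)$.

\begin{theorem}\label{thm:phase}
Let the $X_{ij}$ be i.i.d. $N(\gamma/\sqrt{n\log p},1)$, where $\gamma>0$ and $\cosh\gamma>1/\alpha$.
\begin{itemize}
\item[(i)] If $\log p/n^{1-2/\kappa}\to0$, then $2\Pb(|T|)$ is valid, and the B-H procedure based on it makes at least $p^{1/2-o(1)}$ discoveries with probability tending to one.
\item[(ii)] If $\log p/n^{1-2/\kappa}\to\infty$, then for every valid $\pi_n$, applied independently to each column, the B-H procedure makes a discovery with probability at most $\alpha+o(1)$.
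\end{itemize}
\end{theorem}

\section{Summary and discussion}\label{sec:4}

Under $\kappa$ moments, normal calibration of $p$ tests is possible exactly when $\log p=o(n^{1-2/\kappa})$. Empirical likelihood reaches this limit without a robustification parameter and without resampling. What stops further progress is the possibility of a value of size $n^{1/\kappa}$ that is too rare to appear in the sample.

The results have several limitations. The lower bounds concern marginal tests, and they do not rule out conservative procedures that detect strong signals for larger $p$. Theorem~\ref{thm:fdp} needs four moments, and we do not know whether it holds for $2<\kappa<4$. The factors are assumed to be observed, so the latent factor setting of Fan, Ke, Sun and Zhou (2019) is not covered. Our constants are not meant for numerical use, and we have not studied the procedure by simulation.

\appendix

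\section{Proofs of the results in Section~\ref{sec:2}}

\subsection{Preliminaries}\label{sec:prelim}

Scale so that $B=1$. For use in Appendix~\ref{sec:C}, we allow $1+x$ in the definitions of $z_i$, $L$ and $\Lambda$ to be replaced by any $\bx\in[1+x,2+2x]$. Put $\chi=x/\bx$, so that $(x\wedge1)/4\leq\chi\leq x\wedge1$. Here and in Section~\ref{sec:pfmain}, constants depend only on $A$, and $L$ is below a sufficiently small constant. Note that
\[
|\delta|\leq A/\bx,\qquad \Lambda\leq\bx^2L/\tau,\qquad \chi^2\Delta\leq Cx^2L,\qquad 2\bx\eta\leq\tau .
\]

\emph{Truncation.} Let $E_i=\{|z_i|>\tau\}$. Off $E_i$, set $\tilde\xi_i=\xi_i$. On $E_i$, let $\tilde\xi_i$ be an independent draw from the law of $\xi_i$ given $E_i^c$, or zero if $\PP(E_i)=1$. The vector $\tilde\xi$ is then independent of
\[
\beta=\sum_i1_{E_i}\log(1+13|z_i|).
\]
The variables $\tilde z_i=\bx\tilde\xi_i$ satisfy $|\tilde z_i|\leq|z_i|\wedge\tau$, and $\sum_i\E\tilde\xi_i^2=1+O(L)$. Also $|\E\tilde z_i-\E z_i|\leq2\E(|z_i|1_{E_i})$. These last bounds have sum at most $2\Lambda/\tau$ and sum of squares at most $4\Lambda$.

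For $\lambda\in[x/2,2x]$, let $y_i=\lambda\tilde\xi_i$ and $m_i=\E y_i$. The preceding facts give $|y_i|\leq2\tau\chi$ and
\begin{equation}\label{eq:mom}
\begin{gathered}
\sum_i\E|y_i|^3\leq8\chi x^2L,\qquad \sum_i\E y_i^4\leq C\chi^2x^2L,\\
\sum_im_i=\lambda\delta+O(\chi\Lambda),\qquad \sum_im_i^2\leq C\chi^2\Delta .
\end{gathered}
\end{equation}

\emph{Change of measure.} Let $g(y)=\log(1+y)-y/(1+y)=y^2/2+O(|y|^3)$, and define
\[
h(\lambda)=\sum_i\E\{(1+y_i)g(y_i)\}.
\]
On $[x/2,2x]$ we have $h(\lambda)=\lambda^2\{1+O(L)\}/2$ and $h'(\lambda)=\sum_i\E\{\tilde\xi_i\log(1+y_i)\}\geq c\lambda$. From now on, $\lambda=x\{1+O(L)\}$ denotes the solution of $h(\lambda)=x^2/2$.

Write $u_i=y_i/(1+y_i)$ and
\[
S=\sum_i\log(1+y_i),\qquad D=\frac{x^2}2-S,\qquad w=\sum_ig(y_i)-\frac{x^2}2,\qquad \Xi=(w/x,\Pi u).
\]
Then $\sum_iu_i=-D-w$. Define $\Q$ by $d\Q/d\PP=e^S/Z$, where $Z=\prod_i(1+m_i)$. Equivalently,
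\begin{equation}\label{eq:tilt}
d\PP/d\Q=Ze^{-x^2/2}e^{D}.
\end{equation}
Under $\Q$, the variables $y_1,\dots,y_n,\beta$ remain independent and $\beta$ keeps its law. The law of each $y_i$ has density at most $2$ with respect to its law under $\PP$. For $I\subset\{1,\dots,n\}$, let $S_I=\sum_{i\in I}\log(1+y_i)$.

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[(i)] $\log Z=x\delta+O(\Delta)$, $\E_\Q(-D)=x\{\delta+O(\Delta)\}$ and $\var_\Q(D)=x^2\{1+O(L)\}$.
\item[(ii)] $\|\E_\Q\Xi\|^2\leq C\chi^2\Delta$ and $\|\E\Xi\|^2\leq Cx^2L$.
\item[(iii)] There is a partition $I_1,I_2$ of $\{1,\dots,n\}$ such that, under $\Q$, each of $S$, $S_{I_1}$ and $S_{I_2}$ has variance at least $x^2/4$. The distribution function of each is uniformly within $CL/\bx$ of the normal one with the same mean and variance.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\E_\Q u_i=m_i/(1+m_i)$. By \eqref{eq:mom} and $|x\delta|\leq A\chi$, both $\log Z$ and $\sum_i\E_\Q u_i$ equal $x\delta+O(\chi\Delta)$. The choice of $\lambda$ and the Cauchy--Schwarz inequality give
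\[
|\E_\Q w|\leq C\sum_i|m_i|\,\E y_i^2\leq C\chi^2x\sqrt{\Delta L}.
\]
This proves the claims about $\E_\Q D$ and $\E_\Q\Xi$. Under $\PP$, use instead $|\E w|\leq C\sum_i\E|y_i|^3$ and $|\E u_i|\leq|m_i|+2\E y_i^2$. The variance formula follows from
\[
\E_\Q\log^2(1+y_i)=\E y_i^2+O(\E|y_i|^3),\qquad |\E_\Q\log(1+y_i)|\leq C(|m_i|+\E y_i^2).
\]

Each summand of $S$ has variance at most $C(\E|y_i|^3)^{2/3}\leq Cx^2L^{2/3}$. Adding indices to $I_1$ until its variance first exceeds $x^2/4$ therefore yields the partition. The Berry--Esseen bound for each of the three sums is at most $C\chi x^2L/x^3=CL/\bx$.
\end{proof}

The next lemma shows that $T\geq x$ is almost the same event as $D\leq0$. Define
\[
\mathcal G=\{\|\Xi\|\leq10^{-3}x,\ \beta\leq0.3x^2\}.
\]

\begin{lemma}\label{lem:det}
On $\mathcal G\cap\{T\geq x\}$, we have $D\leq2\beta+8\|\Xi\|^2$.
\end{lemma}

\begin{proof}
We may assume $D>0$. Let $\mathcal R=\{(s,v):0\leq s\leq3,\ v\in\cV,\ \|v\|\leq2x\}$. On $\mathcal R$ we have $|v_i|\leq\eta\|v\|\leq\tau$, so $|sy_i+v_i|\leq7\tau$. If $E_i$ occurs, then
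\[
1+s\lambda\xi_i+v_i\leq1+sy_i+v_i+12|z_i|\leq(1+sy_i+v_i)(1+13|z_i|).
\]
Expand $\sum_i\log(1+sy_i+v_i)$ about $(s,v)=(1,0)$. Because $\sum_iv_i=0$, we obtain
\[
\ell(s\lambda,v)\leq\beta+S+(s-1)\sum_iu_i-\langle v,\Pi u\rangle-0.49\|(s-1)y+v\|^2 .
\]

Since $g'(y)=y/(1+y)^2$ and $|w|\leq10^{-3}x^2$, we have $0.99x^2\leq\|y\|^2\leq1.01x^2$. Hence $\|\Pi y\|\leq\|\Pi u\|+\|y-u\|\leq0.002x$. With $d^2=(s-1)^2x^2+\|v\|^2$, it follows that $\|(s-1)y+v\|^2\geq0.98d^2$. Furthermore,
\[
S+(s-1)\sum_iu_i=x^2/2-sD-(s-1)w,
\]
and $|(s-1)w+\langle v,\Pi u\rangle|\leq d\|\Xi\|\leq0.08d^2+4\|\Xi\|^2$. Therefore, on $\mathcal R$,
\begin{equation}\label{eq:quad}
\ell(s\lambda,v)\leq x^2/2-sD-0.4d^2+\Gamma,\qquad \Gamma:=\beta+4\|\Xi\|^2\leq0.31x^2 .
\end{equation}

The right side is negative when $s=3$ or $\|v\|=2x$. As $\ell$ is concave and $\ell(0,0)=0$, we get $\ell(s\lambda,v)<0$ at every point outside $\mathcal R$ with $s\geq0$. By \eqref{eq:event}, \eqref{eq:quad} and compactness, some $s\in[0,3]$ satisfies $sD+0.4(s-1)^2x^2\leq\Gamma$. This forces $s>0$, and then $sD\leq\Gamma\{1-(s-1)^2\}\leq2s\Gamma$.
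\end{proof}

Up to a constant vector, $\Xi$ is the sum of the independent vectors $\Xi_i=(g(y_i)/x,\,u_i\Pi e_i)$, where $e_i$ is the $i$th coordinate vector. Let $N_I$ be the norm of $\sum_{i\in I}\Xi_i$ minus its mean under the measure being considered.

\begin{lemma}\label{lem:tail}
Put $R_0=4\times10^6$.
\begin{itemize}
\item[(i)] Under either $\PP$ or $\Q$, we have $\E\cosh(bN_I)\leq\exp(Cb^2\chi^2L)$ for $0\leq b\leq2R_0x$, and $\E\exp\{64(N_I^2\wedge x^2)\}\leq1+C\chi^2L$.
\item[(ii)] $\E e^{2\beta}\leq e^{C\Lambda}$ and $\E e^{2(\beta\wedge x^2)}\leq e^{C\chi^2\Lambda}$.
\item[(iii)] $\PP(\mathcal G^c)\leq C\Delta e^{C\Delta}e^{-0.6x^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|\Xi_i\|\leq y_i^2/x+2\eta|y_i|\leq6\tau^2/x$. By \eqref{eq:mom}, $\E N_I^2\leq\sum_i\E\|\Xi_i\|^2\leq C\chi^2L$ under either measure. Pinelis and Sakhanenko (1986) proved that independent centred vectors $\zeta_i$ in a Hilbert space satisfy
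\[
\E\cosh\Big(b\Big\|\sum_i\zeta_i\Big\|\Big)\leq\prod_i\E\big(e^{b\|\zeta_i\|}-b\|\zeta_i\|\big),\qquad b\geq0 .
\]
For the centred $\Xi_i$ we have $b\|\zeta_i\|\leq24R_0\tau^2\leq1$. Since $e^u-u\leq1+u^2$ on $[0,1]$, the first bound in (i) follows. Now apply Markov's inequality to $\cosh(bN_I)-1$ with $b=2R_0t$. Under either measure,
\begin{equation}\label{eq:Ntail}
\Pr(N_I\geq t)\leq CLe^{-R_0t^2},\qquad 1\leq t\leq x .
\end{equation}
Integrating this tail, and using the second moment for $t\leq1$, proves the second bound in (i).

The first bound in (ii) holds because $(1+13|z_i|)^2\leq Cz_i^2$ on $E_i$. It implies the second when $x\geq1$. When $x<1$, use $\PP(\beta>0)\leq\Lambda/\tau^2$.

For (iii), Lemma~\ref{lem:Q}(ii) gives $\|\E\Xi\|\leq x/2000$. We bound $\|\Xi-\E\Xi\|$ by \eqref{eq:Ntail} with $t=x/2000$ if $x\geq2000$, and by Chebyshev's inequality otherwise. In both cases $\PP(\|\Xi\|>10^{-3}x)\leq CLe^{-x^2}$. The event $\{\beta>0.3x^2\}$ is handled by Markov's inequality for $e^{2\beta}-1$ if $x\geq1$, and by the bound on $\PP(\beta>0)$ if $x<1$.
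\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

Since $|\delta|\leq A/\bx$, the tail $\Pb(x-\delta)$ lies between two constant multiples of $e^{-x^2/2}/\bx$.

We first evaluate $\PP(D\leq0)$. Let $\theta$ and $s^2$ be the mean and variance of $-D$ under $\Q$, and let $\mathcal M=\Pb/\phi$. The function $t\mapsto e^{-t}1(t\geq0)$ has total variation $2$. Thus \eqref{eq:tilt} and Lemma~\ref{lem:Q}(iii) give
\[
\PP(D\leq0)=Ze^{-x^2/2}\{J+O(L/\bx)\},\qquad
J=\int_0^\infty\frac{e^{-t}}s\phi\Big(\frac{t-\theta}s\Big)dt=\phi\Big(\frac\theta s\Big)\mathcal M\Big(s-\frac\theta s\Big).
\]

Suppose that $\Delta\leq1$. By Lemma~\ref{lem:Q}(i), $\theta/s=\delta+O(\Delta)$ and $s=x\{1+O(L)\}$. The derivative of $\log\mathcal M$ is $O(1/\bx)$ between $s-\theta/s$ and $x-\delta$. Hence
\[
J=\phi(\delta)\mathcal M(x-\delta)\{1+O(\Delta)\}=e^{x^2/2-x\delta}\,\Pb(x-\delta)\{1+O(\Delta)\}.
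\]
If $\Delta>1$, we use only $J\leq1\wedge(C/x)$ and $Z\leq Ce^{C\Delta}$. In both cases,
\begin{equation}\label{eq:D}
1-C\Delta\leq\PP(D\leq0)/\Pb(x-\delta)\leq e^{C\Delta}.
\end{equation}

If $\beta=0$ and $D\leq0$, then $\ell(\lambda,0)\geq x^2/2$, so $T\geq x$. These two events are independent, and $\PP(\beta>0)\leq\Lambda/\tau^2$. This proves the lower bound in \eqref{eq:main}.

For the upper bound, centre the $N_{I_k}$ under $\Q$. By Lemma~\ref{lem:Q}(ii), $\|\Xi\|^2\leq8\max_kN_{I_k}^2+C\chi^2\Delta$. Lemma~\ref{lem:det} then shows that $D\leq\max(\Gamma_1,\Gamma_2)$ on $\mathcal G\cap\{T\geq x\}$, where
\[
\Gamma_k=2(\beta\wedge x^2)+64(N_{I_k}^2\wedge x^2)+C\chi^2\Delta .
\]
By Lemma~\ref{lem:tail} and independence, $\E_\Q e^{\Gamma_k}\leq e^{C\chi^2\Delta}$.

Condition on $\beta$ and on $(y_i)_{i\in I_k}$. This fixes $\Gamma_k$, and $D$ becomes a constant minus $S_{I_{3-k}}$. The function $t\mapsto e^t1(0<t\leq\Gamma_k)$ has integral $e^{\Gamma_k}-1$ and total variation at most $2e^{\Gamma_k}$. So Lemma~\ref{lem:Q}(iii) yields
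\[
\E_\Q\{e^D1(0<D\leq\Gamma_k)\}\leq\frac Cx\,\E_\Q(e^{\Gamma_k}-1)+\frac{CL}{\bx}\,\E_\Q e^{\Gamma_k}\leq\frac{C\Delta e^{C\Delta}}{\bx}.
\]
Together with \eqref{eq:tilt} and Lemma~\ref{lem:tail}(iii), this gives
\begin{equation}\label{eq:sliver}
\PP(T\geq x,\ D>0)\leq C\Delta e^{C\Delta}\,\Pb(x-\delta).
\end{equation}
The upper bound follows from \eqref{eq:D} and \eqref{eq:sliver}. \qed

\subsection{Proof of Corollary~\ref{cor}}

By invariance we may take $\xi_i=a_i\nu_i$. Then $B^2\geq\sigma^2\|a\|^2$, so $\E|z_i|^\kappa\leq C\{(1+x)/\sqrt n\}^\kappa$. It follows that
\[
L\leq C\{(1+x)/\sqrt n\}^{(\kappa\wedge3)-2}+(1+x)^2\eta^2,\qquad \Lambda\leq C(1+x)^\kappa n^{1-\kappa/2}.
\]
Thus $L$ is small in the stated range, and $\Delta\leq C\Delta_n(x)$. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}

For (a)$\Rightarrow$(b), apply Theorem~\ref{thm:main} with $\xi_i=Y_i$ and $A=2$. We have $\sum_i(\E z_i)^2\leq4/n$ and $\delta=\{1+O(1/n)\}\sqrt n\mu_P/\sigma_P$. The other terms of $\Delta$ are bounded as in Corollary~\ref{cor}. The implication (b)$\Rightarrow$(c) is trivial.

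For (c)$\Rightarrow$(a) we use a distant atom, as in Bahadur and Savage (1956). Given $G=N(\mu,1)$ with $\mu>0$, and $0<k<n$, let $P$ be the mixture that gives weight $1-k/n$ to $G$ and weight $k/n$ to the point $-\mu(n/k-1)$. Then $P$ is centred, and every test satisfies
\begin{equation}\label{eq:atom}
\E_P\psi_n\geq(1-k/n)^n\,\E_G\psi_n .
\end{equation}
Also $\sigma_P^2\geq1-k/n$ and $\E_P|Y|^\kappa\leq\E_G|Y|^\kappa+\mu^\kappa(n/k)^{\kappa-1}$. Hence $P\in\cP_\kappa(M)$ whenever $\mu$, $k/n$ and $\mu^\kappa(n/k)^{\kappa-1}$ are all below a constant depending on $\kappa$ and $M$.

Suppose that $x_n\geq c_0n^{1/2-1/\kappa}$ along a subsequence. Take $\mu=\gamma/(x_n\sqrt n)$ and $k=\gamma/2$. Then $\mu^\kappa(n/k)^{\kappa-1}\leq2^{\kappa-1}\gamma/c_0^\kappa$, so $P\in\cP_\kappa(M)$ for a small fixed $\gamma\in(0,1)$ and large $n$. Under (c) we have $\E_P\psi_n\sim\Pb(x_n)$ and $\E_G\psi_n\sim e^\gamma\Pb(x_n)$. Now \eqref{eq:atom} gives $1\geq e^{\gamma/2}$, a contradiction. \qed

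\subsection{Proof of Theorem~\ref{thm:power}}

We first treat strong signals. The lemma is used again in Appendix~\ref{sec:B}.

\begin{lemma}\label{lem:signal}
Assume Condition~\ref{cond}, let $x\to\infty$ with $x=o(n^{1/2-1/\kappa})$, and fix $\gamma>0$. Then $\PP(|T|\geq x)\to1$ uniformly over models in which $|\mu|$ is at least $(1+\gamma)x$ times the standard deviation of its least squares estimator.
\end{lemma}

\begin{proof}
Take $\mu>0$, and scale so that $\sum_ia_i^2\E\nu_i^2=1$. We may use $\xi_i=a_i\nu_i+\mu a_i^2$. The supremum in \eqref{eq:event} increases with $\mu$, so we may assume $\mu\|a\|^2=(1+\gamma)x$. The moment condition gives $\max_i|x\xi_i|=o_\PP(1)$, $\sum_i\xi_i^2=1+o_\PP(1)$ and $\sum_i\xi_i=(1+\gamma)x+O_\PP(1)$. Therefore $\ell(x,0)=\{1/2+\gamma+o_\PP(1)\}x^2$.
\end{proof}

Consider any sequence of laws $G\in\cP_\kappa(M)$, scaled to have unit variance. By Lemma~\ref{lem:signal}, we may assume $|\mu_G|\leq2x_n/\sqrt n$. Choose $b_n$ with $b_n/n^{1/\kappa}\to\infty$ and $b_nx_n/\sqrt n\to0$, and let $G'$ be $G$ conditioned on $\{|Y|\leq b_n\}$. The laws of the two samples differ by $o(1)$ in total variation. Moreover, $|\mu_{G'}|\leq3x_n/\sqrt n$ and $\E_{G'}Y^2\to1$.

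Uniformly for $|\lambda|\leq4x_n/\sqrt n$,
\[
\E_{G'}\{Y/(1+\lambda Y)\}=\mu_{G'}-\lambda\{1+o(1)\},
\]
so the left side vanishes at some such $\lambda$. For this $\lambda$, the measure $P(dy)=G'(dy)/(1+\lambda y)$ is a centred probability law. Its density with respect to $G'$ tends uniformly to one, so $P\in\cP_\kappa(M')$ for large $n$. The likelihood ratio of a sample from $G'$ to one from $P$ is $e^{\ell(\lambda,0)}$, which is at most $e^{T^2/2}$. Thus
\[
\E_{G'}\psi_n\leq\PP_{G'}(|T|\geq x_n)+e^{x_n^2/2}\,\E_P\psi_n=\PP_{G'}(|T|\geq x_n)+O(1/x_n).\qquad\qed
\]

\section{Proofs of the results in Section~\ref{sec:3}}\label{sec:B}

\subsection{Technical tools}

The following uniform law of large numbers is proved in Appendix~\ref{sec:C}.

\begin{proposition}\label{prop}
Assume (C1) and (C2), and let $p_0/p$ be bounded away from zero. If $m_p\to\infty$ and $m_p\leq\alpha p$, then
\[
\sup_{m_p/p\leq t\leq\alpha}\bigg|\frac{V(t)}{p_0t}-1\bigg|\to0\quad\text{in probability}.
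\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:fdr}}

Let $R_j$ be the number of rejections when $P_j$ is replaced by zero. For independent $P$-values, the standard leave-one-out identity is
\begin{equation}\label{eq:loo}
\E\bigg\{\frac{1(H_{0j}\text{ is rejected})}{\max(R,1)}\bigg\}=\sum_{k=1}^p\frac1k\,\PP(P_j\leq\alpha k/p)\,\PP(R_j=k).
\end{equation}
The levels $\alpha k/p$ correspond to critical values in $(0,\sqrt{2\log(p/\alpha)}]$. Apply Corollary~\ref{cor} at each of them, and sum over $j\in\cH_0$. \qed

\subsection{Proof of Theorem~\ref{thm:fdp}}

Let $c_p\to\infty$ be the number of indices counted in (C3). By Lemma~\ref{lem:signal} and Markov's inequality, with probability tending to one at least $c_p/2$ of them have $|T_j|\geq\sqrt{2\log p}$. For large $p$ these have $P_j\leq\alpha/p$, so $R\geq c_p/2$. With $\hat t=\alpha R/p$, we then have
\[
(p/p_0)\,\mathrm{FDP}=\alpha V(\hat t)/(p_0\hat t).
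\]
Now apply Proposition~\ref{prop} with $m_p=\alpha c_p/2$. \qed

\subsection{Proof of Theorem~\ref{thm:phase}}

(i) Validity follows from Corollary~\ref{cor}. Put $x=\sqrt{\log p}$ and $t=2\Pb(x)=p^{-1/2-o(1)}$. Theorem~\ref{thm:main}, applied to both tails, gives $\PP(P_j\leq t)\sim t\cosh\gamma$. By independence, with probability tending to one more than $pt/\alpha$ of the $P_j$ are at most $t$. On this event $R\geq pt/\alpha$.

(ii) For $\mu=\gamma/\sqrt{n\log p}$ we have $\mu^\kappa n^{\kappa-1}\to0$. We can therefore take $k\to0$ in \eqref{eq:atom} while keeping $P\in\cP_\kappa(M)$. It follows that $\PP_G(\pi_n\leq t)\leq\{1+o(1)\}t$ uniformly over $t\in[\alpha/p,\alpha]$. Summing \eqref{eq:loo} over all $j$ gives $\PP(R\geq1)\leq\alpha+o(1)$. \qed

\section{Proof of Proposition~\ref{prop}}\label{sec:C}

The indices $j$ and $k$ now range over $\cH_0$. Let $\xi_{ij}$ be $a_i\nu_{ij}$, rescaled so that $\sum_i\E\xi_{ij}^2=1$. Then
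\[
\E\xi_{ij}=0,\qquad \E|\xi_{ij}|^\kappa\leq Cn^{-\kappa/2}.
\]
For $j\neq k$, the sum $\sum_i|\E\xi_{ij}\xi_{ik}|$ is at most $\rho$ for adjacent pairs and at most $\rho_0$ for the others. Define $x_p$ by $2\Pb(x_p)=m_p/p$, so that $x_p\leq\sqrt{2\log p}$. By symmetry, it suffices to prove that
\[
U(x)=\frac1{p_0\Pb(x)}\sum_j1(T_j\geq x)
\]
tends to one in probability, uniformly over $\Pb^{-1}(\alpha/2)\leq x\leq x_p$.

\subsection{Bounded thresholds}

Fix $x>0$, and apply Section~\ref{sec:prelim} to each column. By Section~\ref{sec:pfmain}, the events $\{T_j\geq x\}$ and $\{D_j\leq0\}$ differ with probability $o(1)$. A Taylor expansion gives $D_j=x(x-\sum_i\xi_{ij})+o_\PP(1)$. Both statements are uniform in $j$.

By the bivariate central limit theorem, the covariance of $1(T_j\geq x)$ and $1(T_k\geq x)$ tends to zero uniformly over distinct nonadjacent pairs. The remaining pairs form a vanishing fraction of all pairs. Hence $U(x)\to1$ in probability. By monotonicity of the counts, the convergence is uniform on compact subsets of $(0,\infty)$.

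\subsection{Smoothing}

Fix a small $\eps>0$ and a large $q_*$. From now on, constants may depend on $\eps$ but not on $q_*$. Cover $[q_*,x_p]$ by the blocks $[q,2q\wedge x_p]$, with $q=q_*,2q_*,4q_*,\dots$ and $q\leq x_p$. In each block take a grid that contains the endpoints and along which $x^2$ increases by $\eps$, except that the last step may be shorter. A block has $O(q^2)$ grid points, and $\Pb$ changes by a factor at most $e^\eps$ between neighbouring points. So it is enough to study $U$ on the grid.

Within a block, use Section~\ref{sec:prelim} with $\bx=1+2q$ and with independent auxiliary draws. The truncation and $\beta_j$ then do not depend on $x$. The solution $\lambda_j(x)$ of $h_j(\lambda)=x^2/2$ satisfies $\lambda_j(x)=x\{1+o(1)\}$ and $0<\lambda_j'(x)\leq C$. All $o(1)$ terms below are uniform over blocks and indices. Put
\[
\zeta_q=qn^{1/\kappa-1/2},\qquad \eps_q=\zeta_q+q^2\rho_0 .
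\]
By (C1) and (C2), and since $q$ runs through a geometric sequence,
\begin{equation}\label{eq:zeta}
\sum_q\sqrt{\eps_q}\to0,\qquad \E|z_{ij}|^\kappa\leq C\zeta_q/n,\qquad L\leq Cn^{-1/\kappa}\leq Cq^{-2/\kappa}.
\end{equation}

Let $W_j^+(x)=2\beta_j-D_j$. Let $W_j^-(x)=-D_j$ if $\beta_j=0$, and $W_j^-(x)=-\infty$ otherwise. Define
\[
\Psi_d(s)=\Phi\{(s-d)/\eps^2\},\qquad \mathcal B_j(x)=\{T_j\geq x,\ W_j^+(x)<-\eps\}.
\]
For $s\leq0$ we have $\Psi_\eps(s)\leq e^{-1/(2\eps^2)}\Psi_0(s)\leq\eps\Psi_0(s)$. Consequently,
\begin{equation}\label{eq:sandwich}
\Psi_\eps(W_j^-)-\eps\Psi_0(W_j^-)\leq1(T_j\geq x)\leq\frac{\Psi_{-2\eps}(W_j^+)}{\Phi(1/\eps)}+1_{\mathcal B_j(x)}.
\end{equation}

We next bound the last term. Let $N=\|\Xi-\E_\Q\Xi\|$ for column $j$. On $\mathcal B_j(x)\cap\mathcal G$, Lemmas~\ref{lem:Q} and~\ref{lem:det} give
\[
\eps<D_j-2\beta_j\leq16(N^2\wedge x^2)+o(1),
\]
so $N\geq\sqrt\eps/5$. Lemma~\ref{lem:tail}(i) with $b=q^{1/\kappa}$ shows that $\Q(N\geq\sqrt\eps/5)\leq C\exp(-cq^{1/\kappa})$. By \eqref{eq:tilt}, the independence of $\beta_j$ and $N$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail},
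\begin{equation}\label{eq:bad}
\PP\{\mathcal B_j(x)\}\leq Ce^{-x^2/2}\,\Q(N\geq\sqrt\eps/5)^{1/2}+Ce^{-0.6x^2}\leq Cq^{-3}\Pb(x).
\end{equation}

Fix one of the three pairs $(d,W_j)$ that occur in \eqref{eq:sandwich}, and set
\[
F_j(x)=\sqrt{2\pi}\,xe^{x^2/2}\Psi_d\{W_j(x)\},\qquad \bar F(x)=\frac1{p_0}\sum_j\{F_j(x)-\E F_j(x)\}.
\]
We shall prove that
\begin{equation}\label{eq:goal}
\E F_j(x)=e^{-d+\eps^4/2}+O(1/q)+o(1),\qquad \E\max_{x\in\text{grid}}|\bar F(x)|\leq C/q_*+o(1).
\end{equation}
This suffices. Indeed, $\sqrt{2\pi}\,xe^{x^2/2}\Pb(x)=1+O(x^{-2})$. So \eqref{eq:sandwich}--\eqref{eq:goal} bound $\E\max_{\text{grid}}|U-1|$ by an absolute multiple of $\eps$, plus $C/q_*+o(1)$. Letting $n\to\infty$, then $q_*\to\infty$, and finally $\eps\to0$ proves the proposition.

\subsection{A product representation}

By Fourier inversion,
\[
\Psi_d(s)=\frac1{2\pi}\int_\R\hat\Psi(t)e^{(1+\ii t)s}dt,\qquad
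\hat\Psi(t)=\frac{\exp\{-(1+\ii t)d+(1+\ii t)^2\eps^4/2\}}{1+\ii t}.
\]
Let $\omega_{ij}=1$ off $E_{ij}$. On $E_{ij}$, let $\omega_{ij}=(1+13|z_{ij}|)^2$ in the case of $W^+$, and $\omega_{ij}=0$ in the case of $W^-$. Then
\begin{equation}\label{eq:F}
F_j(x)=\frac x{\sqrt{2\pi}}\int_\R\hat\Psi(t)A_j\{\lambda_j(x),t\}\,dt,\qquad
A_j(\lambda,t)=e^{-\ii th_j(\lambda)}\prod_iA_{ij},
\end{equation}
where $A_{ij}=\omega_{ij}^{1+\ii t}(1+y_{ij})^{1+\ii t}$ and $y_{ij}=\lambda\tilde\xi_{ij}$.

We now let $\lambda$ vary over the complex region
\[
\Omega=\{\lambda: q/4<|\lambda|<4q,\ |\arg\lambda|<\pi/8\}.
\]
There $|y_{ij}|\leq2\tau$ and $h_j(\lambda)=\lambda^2\{1+o(1)\}/2$. So $A_j$ and $\sqrt{2h_j}$ are holomorphic on $\Omega$.

Define $\Theta$ by $(1+y)^{1+\ii t}=1+(1+\ii t)y+t\,\Theta(y,t)$. For complex $|y|\leq1/2$, Taylor's formula gives
\[
|\Theta(y,t)|\leq Ce^{|t|}|y|^2,\qquad |t\,\Theta(y,t)|\leq Ce^{|t|}.
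\]
By Cauchy's estimate, the coefficient of $y^m$ in $\Theta$ is at most $C2^me^{|t|}$ in modulus. For $|y|\leq2\tau$, expanding $\exp\{\ii t\log(1+y)\}$ also gives
\begin{equation}\label{eq:Theta}
t\,\Theta(y,t)=\ii t(1+y)g(y)-t^2y^2/2+O(t^2e^{|t|}|y|^3).
\end{equation}
We can now write
\begin{equation}\label{eq:Aij}
A_{ij}=1+(1+\ii t)\lambda\xi_{ij}+t\,\Theta(y_{ij},t)+e_{ij},\qquad |e_{ij}|\leq Ce^{|t|}z_{ij}^21_{E_{ij}}.
\end{equation}
The linear term here involves the untruncated variable. Since $\kappa\geq4$, H\"older's inequality and \eqref{eq:zeta} give
\begin{equation}\label{eq:four}
\E\{z_{ij}^2(1+z_{ik}^2)1_{E_{ij}}\}\leq C\zeta_q/n .
\end{equation}

For real $\lambda$ we have $|A_j(\lambda,t)|=A_j(\lambda,0)$. Use \eqref{eq:Aij} and \eqref{eq:four} at $t=0$. For real $\lambda,\lambda'\in\Omega$, all real $t,t'$, and distinct nonadjacent $j,k$, we get
\begin{equation}\label{eq:abs}
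\E|A_j(\lambda,t)|\leq C,\qquad \E|A_j(\lambda,t)A_k(\lambda',t')|\leq e^{C\eps_q}\leq C .
\end{equation}

Put $t_0=(\log q)^{2/3}$. Because $|\hat\Psi(t)|\leq Ce^{-\eps^4t^2/2}$, restricting \eqref{eq:F} to $|t|\leq t_0$ changes the means, and the covariances of such pairs, by $O(q^{-6})$. For $|t|\leq t_0$ and large $n$,
\begin{equation}\label{eq:t0}
e^{2|t|}\leq C(1+|t|q),\qquad e^{2|t|}q/\sqrt n\leq\zeta_q .
\end{equation}

Let $\lambda\in\Omega$ and $|t|\leq t_0$. By \eqref{eq:Aij}, $|\E A_{ij}-1|\leq Ce^{|t|}(1+|t|q^2)/n=o(1)$, and the squares of these bounds have sum $o(1+t^2q^2)$. On taking logarithms, the first term of \eqref{eq:Theta} cancels the factor $e^{-\ii th_j(\lambda)}$. Hence
\begin{equation}\label{eq:EA}
\E A_j(\lambda,t)=\exp\{-t^2\lambda^2/2+o(1+t^2q^2)\},\qquad |\E A_j(\lambda,t)|\leq Ce^{-ct^2q^2}.
\end{equation}
Inserting this in \eqref{eq:F} gives $\E F_j(x)=\hat\Psi(0)+O(1/q)+o(1)$, which is the first part of \eqref{eq:goal}.

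\subsection{Covariances of regular pairs}

Define
\[
d_{jk}=\sum_{i=1}^n\sum_{m\geq2}4^m|\E(\tilde z_{ij}^mz_{ik})|.
\]
Call a pair of distinct nonadjacent indices \emph{regular} if $\max(d_{jk},d_{kj})\leq q\zeta_q$. For such a pair, evaluate $A_j$ at $(\lambda,t)$ and $A_k$ at $(\lambda',t')$, where $\lambda,\lambda'\in\Omega$ and $\bar t=\max(|t|,|t'|)\leq t_0$. Covariances are taken without complex conjugation.

Expand $\cov(A_{ij},A_{ik})$ by \eqref{eq:Aij}. Using \eqref{eq:four} and \eqref{eq:t0}, we find
\[
\sum_i|\cov(A_{ij},A_{ik})|\leq Ce^{2\bar t}\Big\{q^2\rho_0+\bar t(d_{jk}+d_{kj})+\frac{\bar t^2q^4}n+\zeta_q\Big\}\leq C\eps_q(1+\bar t^2q^2).
\]
The four terms in braces come, in order, from two linear factors, from one linear factor and one $\Theta$, from two factors $\Theta$, and from products containing $e_{ij}$ or $e_{ik}$. Since the rows are independent, \eqref{eq:EA} gives
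\[
|\cov(A_j,A_k)|=|\E A_j\,\E A_k|\,\bigg|\prod_i\Big\{1+\frac{\cov(A_{ij},A_{ik})}{\E A_{ij}\,\E A_{ik}}\Big\}-1\bigg|\leq C\eps_qe^{-c\bar t^2q^2}.
\]
It follows that
\[
(\lambda,\lambda')\mapsto\frac{\sqrt{2h_j(\lambda)}\sqrt{2h_k(\lambda')}}{2\pi}\iint_{\bar t\leq t_0}\hat\Psi(t)\hat\Psi(t')\cov(A_j,A_k)\,dt\,dt'
\]
is holomorphic on $\Omega^2$ and bounded there by $C\eps_q$. By Cauchy's estimate, its mixed second derivative is $O(\eps_q/q^2)$ on $[q/2,3q]^2$.

At $(\lambda_j(x),\lambda_k(x'))$ this function equals $\cov\{F_j(x),F_k(x')\}+O(q^{-6})$. Neighbouring grid points $x,x'$ are $O(1/q)$ apart, so for regular pairs
\begin{equation}\label{eq:reg2}
\begin{split}
|\cov\{F_j(q),F_k(q)\}|&\leq C(\eps_q+q^{-6}),\\
|\cov\{F_j(x')-F_j(x),\,F_k(x')-F_k(x)\}|&\leq C(\eps_qq^{-4}+q^{-6}).
\end{split}
\end{equation}

\subsection{The remaining pairs}

Let $x$ and $x'$ be equal or neighbouring grid points. For the remaining pairs we use the crude bound
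\[
|\cov\{F_j(x),F_k(x')\}|\leq\E\{F_j(x)F_k(x')\}+C,
\]
together with $\Psi_d(s)\leq Ce^{\vartheta s}$ for $0\leq\vartheta\leq1$. By the \emph{contribution} of a class of pairs we mean $p_0^{-2}$ times the sum of these bounds over the class.

\emph{Nonadjacent pairs that are not regular.} We always have $d_{jk}\leq Cq^3/\sqrt n$. If $\kappa=4$, this equals $Cq\zeta_q^2$, so there are no such pairs for large $n$.

If $\kappa>4$, then by (C2) the correlation matrix of each row has spectral norm at most $Cp(\log p)^{-4}$. Bessel's inequality therefore gives
\[
\frac1p\sum_k\{\E(\tilde z_{ij}^mz_{ik})\}^2\leq\frac C{(\log p)^4}\,\frac{q^2}n\,\E\tilde z_{ij}^{2m}\leq\frac{C\tau^{2m-4}q^6}{n^3(\log p)^4}.
\]
By Minkowski's inequality, $p^{-1}\sum_kd_{jk}^2\leq Cq^6n^{-1}(\log p)^{-4}$. By Markov's inequality, the pairs in question form a fraction at most $Cq^2n^{-2/\kappa}(\log p)^{-4}$ of all pairs. Each has $\E(F_jF_k)\leq Cq^2$ by \eqref{eq:abs}. Their contribution is at most $Cn^{-2/\kappa}(\log p)^{-2}$.

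\emph{Adjacent pairs.} Take $\vartheta=1/(1+\rho)$. A second order expansion, with \eqref{eq:four} for the weights, gives
\[
\log\prod_i\E\big[\{\omega_{ij}\omega_{ik}(1+y_{ij})(1+y_{ik})\}^\vartheta\big]\leq\{\vartheta(\vartheta-1)+\vartheta^2\rho+o(1)\}x^2=o(x^2).
\]
Hence $\E(F_jF_k)\leq Cq^2\exp[\{1-\vartheta+o(1)\}x^2]\leq p^{2\rho/(1+\rho)+o(1)}$. These pairs form a fraction $O(p^{r-1})$ of all pairs. By (C2), their contribution is $O(p^{-c})$.

\emph{Diagonal pairs.} Since $F_j\leq C/\Pb(x)$ and $\E F_j\leq C$, their contribution is at most $C/\{p\Pb(x)\}$.

\subsection{Completion of the proof}

Combining these three bounds with \eqref{eq:reg2}, we obtain for neighbouring grid points
\[
\E|\bar F(x')-\bar F(x)|\leq C\bigg[\frac{\sqrt{\eps_q}}{q^2}+\frac1{q^3}+\frac{n^{-1/\kappa}}{\log p}+p^{-c}+\{p\Pb(x)\}^{-1/2}\bigg].
\]
The same bound holds for $\E|\bar F(q)|$, with $x=q$ and with $\sqrt{\eps_q}$ as the first term.

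In each block, the maximum of $|\bar F|$ is at most its value at $q$ plus the sum of the absolute increments. A block has $O(q^2)$ grid points, and there are $O(\log p)$ in all. The terms $\{p\Pb(x)\}^{-1/2}$ increase geometrically along the grid, apart from at most one step in each block. Therefore
\[
\E\max_{x\in\text{grid}}|\bar F(x)|\leq C\bigg(\sum_q\sqrt{\eps_q}+\frac1{q_*}+n^{-1/\kappa}+p^{-c}\log p+m_p^{-1/2}\bigg).
\]
By \eqref{eq:zeta}, the right side is $C/q_*+o(1)$. This is the second part of \eqref{eq:goal}, and the proposition follows. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} \textbf{27} 1115--1122.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. Ser. B} \textbf{57} 289--300.

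Chen, X. and Zhou, W.-X. (2020). Robust inference via multiplier bootstrap. \emph{Ann. Statist.} \textbf{48} 1665--1691.

Delaigle, A., Hall, P. and Jin, J. (2011). Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic. \emph{J. R. Stat. Soc. Ser. B} \textbf{73} 283--301.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Fan, J., Hall, P. and Yao, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? \emph{J. Amer. Statist. Assoc.} \textbf{102} 1282--1288.

Fan, J., Ke, Y., Sun, Q. and Zhou, W.-X. (2019). FarmTest: Factor-adjusted robust multiple testing with approximate false discovery control. \emph{J. Amer. Statist. Assoc.} \textbf{114} 1880--1893.

Gao, L., Shao, Q.-M. and Shi, J. (2022). Refined Cram\'er-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean. \emph{Ann. Statist.} \textbf{50} 673--697.

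Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} \textbf{36} 369--401.

Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} \textbf{31} 2167--2215.

Kitamura, Y. (2001). Asymptotic optimality of empirical likelihood for testing moment restrictions. \emph{Econometrica} \textbf{69} 1661--1672.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Sharp moderate deviations and uniform Berry--Esseen bounds for Hotelling's $T^2$-statistic via Stein's method. arXiv:2611.08074.

Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. \emph{Ann. Statist.} \textbf{42} 2003--2025.

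Mykland, P. A. (1995). Dual likelihood. \emph{Ann. Statist.} \textbf{23} 396--421.

Mykland, P. A. (1999). Bartlett identities and large deviations in likelihood theory. \emph{Ann. Statist.} \textbf{27} 1105--1117.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. \emph{Biometrika} \textbf{75} 237--249.

Owen, A. B. (1991). Empirical likelihood for linear models. \emph{Ann. Statist.} \textbf{19} 1725--1747.

Pinelis, I. F. and Sakhanenko, A. I. (1986). Remarks on inequalities for large deviation probabilities. \emph{Theory Probab. Appl.} \textbf{30} 143--148.

Robinson, J., Ronchetti, E. and Young, G. A. (2003). Saddlepoint approximations and tests based on multivariate $M$-estimates. \emph{Ann. Statist.} \textbf{31} 1154--1169.

Waudby-Smith, I. and Ramdas, A. (2024). Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. Ser. B} \textbf{86} 1--27.

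Woodroofe, M. (1978). Large deviations of likelihood ratio statistics with applications to sequential testing. \emph{Ann. Statist.} \textbf{6} 72--84.

Zhou, W.-X., Bose, K., Fan, J. and Liu, H. (2018). A new perspective on robust $M$-estimation: Finite sample theory and applications to dependence-adjusted multiple testing. \emph{Ann. Statist.} \textbf{46} 1904--1931.

\endgroup
\end{document}
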